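\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Open Problem}
\newtheorem*{definition*}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}

\title{Peeling sequences: the optimal exponent in high dimensions\\ and an exponential gain in the lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A peeling sequence of a point set is an order in which its points can be deleted, each being a vertex of the convex hull of what is left. Let $g_d(n)$ be the least number of peeling sequences of $n$ points in general position in $\R^d$. Trivially $g_d(n)=\Omega((d+1)^n)$. Simon proved an upper bound with base $d^{2+o(1)}$, and conjectured that the trivial base $d+1$ can be increased. We prove that $g_d(n)\le (d\,e^{O((\ln\ln d)^2)})^n$, so the correct base is $d^{1+o(1)}$. We also prove the conjecture: for every $d\ge2$ there is an $\epsilon>0$ with $g_d(n)=\Omega((d+1+\epsilon)^n)$. This is new even in the plane.
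\end{abstract}

\section{Introduction}

Let $P\subset\R^d$ be a set of $n$ points in general position, meaning that any $d+1$ or fewer of them are affinely independent. An ordering $p_1,\dots,p_n$ of $P$ is a \emph{peeling sequence} if every $p_i$ is a vertex of $\conv\{p_i,\dots,p_n\}$. In convex position all $n!$ orderings qualify. We ask how few can qualify.

\begin{definition*}
We write $g(P)$ for the number of peeling sequences of $P$, and $g_d(n)$ for the minimum of $g(P)$ over all $n$-point sets in general position in $\R^d$.
\end{definition*}

Dumitrescu~\cite{Dum} raised the question in the plane. While more than $d$ points are left, the hull has at least $d+1$ vertices, and therefore
$$g_d(n)=\Omega((d+1)^n).$$
Dumitrescu and T\'oth~\cite{DT} obtained the first exponential upper bounds, including $g_d(n)\le(d+1)^{(d+1)^2n}$. Simon~\cite{Sim} lowered this to
$$g_d(n)=O\Big((d+d\ln d)^{(2+\frac{d-1}{\lfloor d\ln d\rfloor})n}\Big)\qquad(d\ge3),$$
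which leaves the base between $d+1$ and $d^{2+o(1)}$. Our first result determines the exponent of $d$.

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that, for all $d\ge3$ and $n\ge1$,
$$g_d(n)\le\Big(d\,e^{C(\ln\ln d)^2}\Big)^n.$$
\end{theorem}

Simon~\cite{Sim} also conjectured that the trivial lower bound is off by an exponential factor. Our second result confirms this in every dimension $d\ge 2$. (On the line, $g_1(n)=2^{n-1}$.)

\begin{theorem}\label{lower}
For every $d\ge2$ there are $c_d,\epsilon_d>0$ such that $g_d(n)\ge c_d(d+1+\epsilon_d)^n$ for all $n$.
\end{theorem}

\begin{corollary}
We have $d+1<\liminf_n g_d(n)^{1/n}$ for every $d\ge2$, and $\limsup_n g_d(n)^{1/n}=d^{1+o(1)}$ as $d\to\infty$.
\end{corollary}

As in \cite{DT,Sim}, our sets for Theorem~\ref{upper} arise by replacing the points of a base set with tiny flattened blocks. In \cite{Sim} all blocks point towards one center. That center is lost by the time half of the blocks are gone, and this produces the exponent $2$. We give every block its own low-dimensional flat, and find a base set of size $d^{1+o(1)}$ for which almost all of these flats keep meeting the interior of the hull until almost all blocks are gone.

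For Theorem~\ref{lower}, we show that a set with barely $d+1$ choices per step has $d+1$ nearly disjoint ``arms'' that can be peeled independently. We then show that such arms can always be made longer, which is impossible in a finite set.

\smallskip
\textbf{Related work.} In the plane, the base $12.29$ of \cite{DT} was reduced to $9.78$ by Simon~\cite{Sim2}, to $8+o(1)$ by Hisatsuga, Johnston and Miyazaki~\cite{HJM}, and to $6.57$ by Simon~\cite{Sim3}. The authors of \cite{HJM} remark that their counting method also applies to the construction of \cite{Sim}, but state no bound. In \cite{Sim3} a lower bound $5.22^n$ is proved for one particular construction, and it is noted that for general sets even a polynomial gain over $3^n$ was unknown. Kyn\v{c}l and Soukup~\cite{KS} study orderings that are peeling sequences in both directions.

Flattened blocks and simplified peeling sequences come from \cite{DT}. The idea of defending, and the use of Gale's configuration~\cite{Gale} for it, come from \cite{Sim}. The doubling operation in Section~2 is a realization of the union of oriented matroids of Lawrence and Weinberg~\cite{LW}, and resembles the stretched grids of \cite{BMN}. The lower bound uses the same-type lemma of B\'ar\'any and Valtr~\cite{BV}.

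Section~2 solves the auxiliary problem that provides the base set. Section~3 gives the construction, and Section~4 proves Theorem~\ref{upper}. Section~5, which is independent of these, proves Theorem~\ref{lower}. We end with open problems.

\section{Defending flats}

\begin{definition*}[Defended flat]
A finite family $R$ of points in $\R^d$ \emph{defends} a flat $F$ if no nonzero affine function vanishes on $F$ and is nonnegative on $R$.
\end{definition*}

This holds, for instance, when $F$ meets the interior of $\conv R$.

\begin{observation}\label{hide}
Suppose that $R$ defends $F$, and that $q\in R$ lies in the interior, relative to $F$, of $\conv(R\cap F)$. Then $q$ is interior to $\conv R$. This remains true after any sufficiently small perturbation of $R$.
\end{observation}

Indeed, an affine function that is nonnegative on $R$ and zero at $q$ must vanish on $F$. The main result of this section is the following.

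\begin{theorem}\label{base}
Let $h\ge7$, $d=2^h-1$ and $j=2h^2$. For some multiple $D$ of $h$ with $D\le d\,e^{O(\ln^2h)}$, there are points $p_1,\dots,p_D\in\R^d$, not necessarily distinct, and $j$-dimensional flats $F_i\ni p_i$ with the following property. For every $Y\subset[D]$ with $|Y|\ge4D/h$, all but at most $D/h$ of the flats meet the interior of $\conv\{p_i:i\in Y\}$.
\end{theorem}

The points will be sampled from a large set of vectors. Put $s=16h^2$ and define $U_k\subset\R^{2^k}$ by
$$U_0=\{-1,1\},\qquad U_{k+1}=\{(x,\lambda_k^{\theta}y):x,y\in U_k,\ \theta\in[s]\},$$
where $\lambda_k$ is sufficiently large. We denote the displayed vector by $(x,y,\theta)$ and call $\theta$ its \emph{level}. Note that $U_k=-U_k$, and that all first coordinates are $\pm1$. Let $\mu$ be the uniform probability measure on $U_k$.

For $X\subset U_k$, let $I(X)$ be the set of vectors of $U_k$ in the interior of the convex cone generated by $X$. Call $X$ \emph{full} if this cone is the whole space, and \emph{proper} otherwise. By symmetry, $\mu(I(X))\le1/2$ for proper $X$. For $X\subset U_{k+1}$ and $0\le\theta\le s+1$, set
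$$A_\theta=\{x:(x,y,\theta')\in X\text{ for some }y\text{ and }\theta'\le\theta\},$$
$$B_\theta=\{y:(x,y,\theta')\in X\text{ for some }x\text{ and }\theta'\ge\theta\}.$$

\begin{lemma}\label{cones}
If $\lambda_k$ is large enough, the following hold for all $X\subset U_{k+1}$, $q=(x,y,\theta)\in U_{k+1}$ and $\tau\in[s-1]$.
\begin{itemize}
\item[a)] If $x\in I(A_{\theta-1})$ and $y\in I(B_{\theta+1})$, then $q\in I(X)$.
\item[b)] If $\theta\le\tau$, $x\in I(A_\tau)$ and $B_{\tau+1}$ is full, then $q\in I(X)$. The same is true if $\theta>\tau$, $y\in I(B_{\tau+1})$ and $A_\tau$ is full.
\item[c)] If $A_\tau$ and $B_{\tau+1}$ are full, then so is $X$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the linear map $(v,w)\mapsto(v,\lambda_k^{-\rho}w)$, with $\rho=\theta$ for a), and $\rho=\tau+1/2$ for b) and c). Let $\lambda_k\to\infty$. After positive rescaling, a vector $(x',y',\theta')$ tends to $(x',0)$, $(x',y')$ or $(0,y')$, according as $\theta'$ is below, equal to or above $\rho$. So the limits of the vectors of $X$ generate a cone containing the product of the cones of the two sets named in the statement. The limit of $q$ (in c), the origin) is interior to this product. Being interior to a cone is stable under small perturbations of the vector and of the generators, and there are finitely many cases.
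\end{proof}

The next lemma encloses every proper set in one of a few containers, which is hardly larger than $I(X)$. For integers $t\ge0$ put
$$\ell_t(a)=a+2^{-t}(1/2-a).$$

\begin{lemma}\label{containers}
For $0\le k\le h$ and $t\ge0$, one can assign to each proper $X\subset U_k$ a set $C_t(X)$, with $X\subset C_t(X)\subset U_k$, so that
\begin{equation}\label{measure}
\mu(C_t(X))\le\ell_t\big(\mu(I(X))\big)+4k/s,
\end{equation}
and the number $M_{k,t}$ of different sets $C_t(X)$ satisfies $\ln M_{k,t}\le3\ln(s+1)\,2^k(1+ks)^t$.
\end{lemma}

\begin{proof}
For $k=0$ take $C_t(X)=X=I(X)$. Now let $X\subset U_{k+1}$ be proper. Let $\alpha$ be the least level with $A_\alpha$ full ($s+1$ if there is none), and $\beta$ the greatest level with $B_\beta$ full ($0$ if there is none). By Lemma~\ref{cones}~c), $\beta\le\alpha$. For $t\ge1$, define the slice of $C_t(X)$ at level $\theta\in[s]$ to be
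$$\begin{cases}
C_t(A_{\beta-1})\times U_k&\text{if }\theta<\beta,\\
C_{t-1}(A_\theta)\times C_{t-1}(B_\theta)&\text{if }\beta<\theta<\alpha,\\
U_k\times C_t(B_{\alpha+1})&\text{if }\theta>\alpha,\\
U_k\times U_k&\text{if }\theta\in\{\alpha,\beta\}.
\end{cases}$$
For $t=0$ we do the same, except that we use $C_0(A_{\alpha-1})\times U_k$ for all $\theta<\alpha$. All sets whose containers appear here are proper, and $X\subset C_t(X)$.

Since $\ell_0\equiv1/2$, inequality \eqref{measure} is immediate for $t=0$. Let $t\ge1$ and $\xi=4k/s$, so that $\xi^2\le1/s$. Let $c_\theta$ and $i_\theta$ be the measures, in $U_k\times U_k$, of the slices of $C_t(X)$ and $I(X)$. For $\theta<\beta$ and for $\theta>\alpha$, induction and Lemma~\ref{cones}~b) give $c_\theta\le\ell_t(i_\theta)+\xi$. For the middle levels we use
$$\ell_{t-1}(a)\,\ell_{t-1}(b)\le\ell_t(ab)\qquad(0\le a,b\le1/2).$$
This holds at the four corners of the square, and both sides are affine in each variable. With $a_\theta=\mu(I(A_\theta))$ and $b_\theta=\mu(I(B_\theta))$, it gives
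$$c_\theta\le(\ell_{t-1}(a_\theta)+\xi)(\ell_{t-1}(b_\theta)+\xi)\le\ell_t(a_\theta b_\theta)+\xi+1/s\qquad(\beta<\theta<\alpha).$$
On the other hand, by Lemma~\ref{cones}~a),
$$a_\theta b_\theta-i_\theta\le a_\theta b_\theta-a_{\theta-1}b_{\theta+1}\le\tfrac12(a_\theta-a_{\theta-1})+\tfrac12(b_\theta-b_{\theta+1}),$$
and the right side sums to at most $1/2$ over the middle levels. The function $\ell_t$ is affine with slope in $[0,1]$. Averaging over all levels, and bounding $c_\alpha,c_\beta$ by $1$, we obtain \eqref{measure} with error at most $\xi+(1+\frac12+2)/s\le4(k+1)/s$.

Finally, $M_{0,t}=3$ and $M_{k+1,t}\le(s+1)^2M_{k,t}^2M_{k,t-1}^{2s}$. So $H_{k,t}=\ln((s+1)^2M_{k,t})$ satisfies $H_{k+1,t}\le2H_{k,t}+2sH_{k,t-1}$. For $t=0$ the terms with $t-1$ are absent. Induction gives $H_{k,t}\le3\ln(s+1)\,2^k(1+ks)^t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{base}]
Let $U$ be the half of $U_h$ lying in the hyperplane $x_1=1$, which we identify with $\R^d$. Let $\nu$ be the uniform measure on $U$. Every $X\subset U$ is proper, and $I(X)$ consists of the points of $U$ interior to $\conv X$. Apply Lemma~\ref{containers} with $k=h$ and $t=\lceil\log_2h\rceil$, and intersect the containers with $U$. We get $M$ sets, where $\ln M\le d\,e^{O(\ln^2h)}$, such that each $X\subset U$ lies in one of them, say $W$, with
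$$\nu(W)\le\nu(I(X))+2/h.$$

Let $D=h^2\lceil1+\ln M\rceil$, and draw $p_1,\dots,p_D$ independently from $\nu$. By Hoeffding's inequality, a given container $W$ receives more than $(\nu(W)+1/h)D$ of them with probability at most $e^{-2D/h^2}<1/M$. Fix a sample for which this never happens. If $|Y|\ge4D/h$ and $X=\{p_i:i\in Y\}$, it follows that $\nu(I(X))\ge1/h$.

For each $i$, draw $j$ further independent points from $\nu$, and let $F_i$ be a $j$-flat through them and $p_i$; note that $j<d$. For a fixed $Y$ and a fixed set of $D/h$ indices, the probability that all points drawn for these indices miss $I(X)$ is at most $e^{-jD/h^2}=e^{-2D}$. There are at most $4^D$ such pairs of sets, so some outcome avoids all of these events.
\end{proof}

\section{The construction}

We count peeling sequences by the method of \cite{DT}.

\begin{definition*}[Simplified peeling sequence]
Suppose that a point set is partitioned into blocks. The \emph{simplified peeling sequence} of a peeling sequence records, for each step, only the block of the deleted point.
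\end{definition*}

A peeling sequence is determined by its simplified sequence and its restrictions to the blocks. These restrictions are peeling sequences of the blocks. The simplified sequence also tells us the order in which the blocks become empty.

\subsection{Constructing the blocks}

We need blocks that have few peeling sequences, and whose projections to $\R^j$ have far fewer. Consider a set in general position whose size is a power of $2$ and whose first coordinates are distinct. Its \emph{dyadic parts} are the set itself, its two halves in the order of the first coordinate, their halves, and so on. Call the set \emph{$\gamma$-tame} if $g(Q')\le\gamma^{|Q'|}$ for every dyadic part $Q'$. Let $\pi$ be the projection onto the first $j$ coordinates.

\begin{lemma}\label{lift}
Let $1\le j<d$. Every $\gamma$-tame set $Q\subset\R^j$ is the image under $\pi$ of a $\gamma(8d)^5$-tame set $\widehat Q\subset\R^d$.
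\end{lemma}

\begin{proof}
Let $E$ be the power of $2$ with $4d\le E<8d$. By induction on $m=|Q|$, we find a $\gamma E^5$-tame lift with $g(\widehat Q)\le(\gamma E^4)^m$. Since $Q$ is in general position, so is a generic lift. If $m\le E$, any such lift works, as $l!\le E^l$ for $l\le E$.

If $m>E$, cut $Q$ into $E$ equal dyadic parts $Q_1,\dots,Q_E$. Give odd numbers to those in the left half and even numbers to those in the right half. Let $\phi(x)=x_1-c$ be negative on the left half and positive on the right half. Let $x\mapsto(x,f_v(x))$ be the lift of $Q_v$ given by induction. With $w_v=(v,v^2,\dots,v^{d-j})$, we lift $x\in Q_v$ to
$$\big(x,\ \phi(x)w_v+\eta f_v(x)\big).$$

First let $\eta=0$. Block $v$ lies in the flat $\{(x,\phi(x)w_v):x\in\R^j\}$, which contains $F=\{(x,0):\phi(x)=0\}$. We claim that every subfamily $R$ missing fewer than $E/4$ blocks entirely defends $F$, and hence all of these flats. An affine function vanishing on $F$ has the form $(x,w)\mapsto a_0\phi(x)+\langle a,w\rangle$. On block $v$ it equals $\phi(x)T(v)$, where $T(v)=a_0+\langle a,w_v\rangle$ is a polynomial of degree less than $d$. If the function is nonnegative on $R$, then $T$ has a root in $[2i-1,2i]$ whenever $R$ meets both block $2i-1$ and block $2i$. This happens for more than $E/4\ge d$ values of $i$, so $T=0$, as claimed.

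Now take $\eta>0$ small, so that each block is an affine copy of its inductive lift. Perturb the last $d-j$ coordinates into general position, so slightly that the blocks keep their peeling sequences. By Observation~\ref{hide}, each of the first $E/4$ blocks to become empty is deleted in an order that projects to a peeling sequence of $Q_v$. There are at most $E^m$ simplified sequences, so
$$g(\widehat Q)\le E^m\gamma^{m/4}(\gamma E^4)^{3m/4}=(\gamma E^4)^m.$$
A dyadic part inside a block is handled by induction. A dyadic part of size $l$ that is a union of blocks has at most $E^l(\gamma E^4)^l$ peeling sequences.
\end{proof}

\begin{corollary}\label{blocks}
For $1<j<d$ and every $m$, there is an $m$-point set $Q\subset\R^d$ such that $Q$ and $\pi(Q)$ both consist of $m$ points in general position, and
$$g(\pi(Q))\le(8j)^{12m},\qquad g(Q)\le(8d)^{22m}.$$
\end{corollary}

\begin{proof}
Let $m'$ be the power of $2$ in $[m,2m)$. Any $m'$ points on a line are $2$-tame. Lift them to $\R^j$, then to $\R^d$, and keep $m$ of them. Passing to a subset does not increase $g$: a peeling sequence of the subset extends to the whole set if, before each step, we peel off everything outside the hull of what remains of the subset.
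\end{proof}

\subsection{Constructing $S_n$}

Take $h,d,j,D,p_i,F_i$ from Theorem~\ref{base}, and let $n\ge D$. Write $n=n_1+\dots+n_D$ with $1\le n_i\le2n/D$, and let $Q_i$ be the $n_i$-point set of Corollary~\ref{blocks}. Let $L_i$ map $\R^j$ linearly onto the direction space of $F_i$, and let $L_i'$ map $\R^{d-j}$ linearly onto a complementary subspace. The $i$-th block is
$$\{p_i+\eta L_ix+\eta'L_i'w:(x,w)\in Q_i\}.$$

We choose the parameters in turn. For $\eta'=0$, the block is a copy of $\pi(Q_i)$ in $F_i$. Fix $\eta>0$ so small that, whenever $F_i$ meets the interior of $\conv\{p_l:l\in Y\}$, it is defended by every subfamily meeting all blocks indexed by $Y$. Next choose $\eta'>0$, which makes each block an affine copy of $Q_i$. Finally, perturb the union into general position without changing the peeling sequences of the blocks. We make the last two changes so small that Observation~\ref{hide} applies to every subfamily. The result is $S_n$.

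\section{Proof of the upper bound}

\begin{lemma}\label{count}
$g(S_n)\le D^n(8j)^{12n}(8d)^{220n/h}$.
\end{lemma}

\begin{proof}
Fix one of the at most $D^n$ simplified sequences. Let $Y$ index the last $4D/h$ blocks to become empty. Call $i$ \emph{good} if $i\notin Y$ and $F_i$ meets the interior of $\conv\{p_l:l\in Y\}$. By Theorem~\ref{base}, at most $5D/h$ indices are not good, and their blocks contain at most $10n/h$ points.

While a good block is being deleted, all blocks indexed by $Y$ are nonempty. By Observation~\ref{hide}, its order of deletion corresponds to a peeling sequence of $\pi(Q_i)$, so it has at most $(8j)^{12n_i}$ possible orders. Any other block has at most $(8d)^{22n_i}$. Multiplying proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $d=2^h-1$ with $h\ge7$. Then $(8d)^{220/h}=O(1)$ and $j=2h^2$, so Lemma~\ref{count} gives $g_d(n)\le(d\,e^{O(\ln^2h)})^n$ for $n\ge D$. For $n<D$ we use $n!\le D^n$.

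Every peeling sequence of a generic projection of a set is a peeling sequence of the set itself. Hence $g_d(n)$ is nondecreasing in $d$. For general $d$, it remains to take the least $h\ge7$ with $2^h-1\ge d$.
\end{proof}

\section{Proof of the lower bound}

Fix $d\ge2$ and put $r=d+1$. Let $N_t(P)$ be the number of ways to perform the first $t$ steps of peeling $P$.

\begin{proposition}\label{gain}
There are $\epsilon>0$ and $n_0$ such that every set $P\subset\R^d$ of at least $n_0$ points in general position has $N_t(P)>(re^\epsilon)^t$ for some $1\le t\le|P|$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{lower}]
Since $g(P)\ge N_t(P)\,g_d(|P|-t)$, with $g_d(0)=1$, the proposition and induction on $n$ give $g_d(n)\ge(re^\epsilon)^{n-n_0}$.
\end{proof}

The rest of the section proves the proposition.

\subsection{Preliminaries}

A list of distinct points is \emph{removable from $K$} if, once its entries outside $K$ are dropped, it is the beginning of a peeling sequence of $K$. A set is removable if it has a removable order. A vertex of a set is a vertex of every subset containing it, and this gives the first two of the following facts.

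\begin{itemize}
\item[(R1)] A list that is removable from $K$ is removable from every subset of $K$.
\item[(R2)] Any interleaving of removable lists is removable, once repeated entries are dropped. In particular, if we select from each list some points that lie in no other list, then every interleaving of the selected sublists extends to a removable order of the union.
\item[(R3)] If $W$ is convex, then $K\setminus W$ is removable from $K$. Indeed, a set not contained in $W$ has a vertex outside $W$.
\end{itemize}

We count interleavings using a standard consequence of Stirling's formula. For $N=n_1+\dots+n_r\ge2$,
\begin{equation}\label{multi}
\binom{N}{n_1,\dots,n_r}\ge r^N\exp\Big(-O\Big(\ln N+\frac1N\sum_i(n_i-N/r)^2\Big)\Big).
\end{equation}

For a simplex $\Delta=\conv\{a_1,\dots,a_r\}$, let $\beta_1,\dots,\beta_r$ be its barycentric coordinates. Let $\Delta_i(p)$ be the simplex obtained by replacing $a_i$ with $p$.

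\begin{observation}\label{pivot}
Let $a_1,\dots,a_r,p,z$ be distinct points in general position.
\begin{itemize}
\item[a)] We have $a_i\in\Delta_i(p)$ if and only if $\beta_j(p)<0$ for all $j\ne i$. In that case $\Delta\subset\Delta_i(p)$.
\item[b)] If $z\in\Delta$, then $z\in\Delta_i(p)$ for at most one $i$.
\end{itemize}
\end{observation}

\begin{proof}
For a), solve $p=\sum_l\beta_l(p)a_l$ for $a_i$. For b), write $z=tp+\sum_{l\ne i}t_la_l$, where all coefficients are positive by general position. Then $\beta_i(z)=t\beta_i(p)$, while $\beta_l(z)>t\beta_l(p)$ for $l\ne i$. So $i$ is the unique index maximizing $\beta_l(p)/\beta_l(z)$.
\end{proof}

Let $Y_1,\dots,Y_{d+2}$ be disjoint finite sets whose union is in general position. Call the box $\prod Y_i$ \emph{homogeneous} if, for any $d+1$ indices, the orientation of the corresponding points is the same for all tuples in the box. The same-type lemma~\cite{BV} states that there are always subsets $Y_i'\subset Y_i$ with $|Y_i'|\ge c|Y_i|$ whose product is homogeneous, where $c=c(d)>0$. We use its known density form (compare \cite{FGLNP}).

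\begin{lemma}\label{sametype}
For every $\theta>0$ there is a $\theta'=\theta'(\theta,d)>0$ with the following property. If $z\notin\conv\{a_1,\dots,a_r\}$ for at least a $\theta$ fraction of the tuples $(a_1,\dots,a_r,z)\in\prod Y_i$, then there are $Y_i'\subset Y_i$ with $|Y_i'|\ge\theta'|Y_i|$ such that $Y_{r+1}'$ is disjoint from $\conv(Y_1'\cup\dots\cup Y_r')$.
\end{lemma}

\begin{proof}
The same-type lemma splits a box into at most $2^{d+2}$ boxes, one of which is homogeneous and has relative size at least $c^{d+2}$. Repeat this on the other boxes. After a bounded number of rounds, homogeneous boxes cover all but a $\theta/2$ fraction of the tuples. So some homogeneous box $\prod Y_i'$ of relative size at least $\theta'$ contains a tuple in which $z$ has a negative barycentric coordinate. Orientations are signs of multiaffine determinants, so this coordinate is negative on all of $\prod\conv Y_i'$. Finally, every point of $\conv(Y_1'\cup\dots\cup Y_r')$ lies in a simplex with one vertex in each $\conv Y_i'$, $i\le r$.
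\end{proof}

\subsection{Arms}

Let $\delta>0$ be small. Put $t_0=\lceil\delta^{-10}\rceil$ and $n_0=rt_0+r+1$, and choose $0<\epsilon\le\delta^2$ with $(re^\epsilon)^{t_0}<r^{t_0}+1$. Suppose for contradiction that $|P|\ge n_0$ and
\begin{equation}\label{nogain}
N_t(P)\le(re^\epsilon)^t\qquad\text{for all }t\le|P|.
\end{equation}

Let $t_k=(1+\delta)^kt_0$ for $k\in\mathbb Z$. Given lists $\sigma_1,\dots,\sigma_r$, the \emph{piece} $A_{i,k}$ consists of the entries of $\sigma_i$ whose positions lie in $(t_{k-1},t_k]$. We write $A_{i,\le k}$ for the initial part of $\sigma_i$ up to this piece, and $F_k=\bigcup_iA_{i,\le k}$. A point \emph{becomes shared at step $k$} if $k$ is the least index for which it lies in two of the sets $A_{i,\le k}$.

\begin{definition*}[Arms]
\emph{Arms of order $m$} are lists $\sigma_1,\dots,\sigma_r$, each of $\lfloor t_m\rfloor$ distinct points of $P$, such that for all $i$ and all $k\le m$:
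\begin{itemize}
\item[(A1)] $A_{i,\le k}$ is removable from $P\setminus F_{k-50}$, and $A_{i,k}\cap F_{k-50}=\emptyset$;
\item[(A2)] at most $\delta^2t_k$ points become shared at step $k$.
\end{itemize}
\end{definition*}

Arms of order $0$ exist. Indeed, by \eqref{nogain} and the choice of $\epsilon$, the hull is a simplex before each of the first $t_0$ steps of any peeling. Let $\conv P=\Delta=\conv\{a_1,\dots,a_r\}$. Form $\sigma_i$ by deleting, $t_0$ times, the only vertex that is not among the $a_l$ with $l\ne i$. Some $z\in P$ lies in none of the lists, and $z\in\Delta_i(p)$ for every $p\in\sigma_i$. By Observation~\ref{pivot}~b), the lists are disjoint.

Since $P$ is finite, Proposition~\ref{gain} follows from the next lemma.

\begin{lemma}\label{extend}
If $\delta$ is small enough in terms of $d$, then under \eqref{nogain} arms of any order $m\ge0$ extend to arms of order $m+1$.
\end{lemma}

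Suppose not, and take a sequence of counterexamples with $\delta\to0$. All asymptotic notation below refers to this sequence, and we pass to subsequences freely. A statement holds for \emph{typical} choices if it holds for all but an $o(1)$ fraction of them. Put
$$b=\delta t_m,\qquad G=\delta b.$$
Then $G=o(b)$ and $\ln b=O(G)$. Pieces of index $m+O(1)$ have size $b+O(G)$. By (A1), the pieces containing a given point have indices differing by less than $50$. So by (A2), a piece of index $k$ contains $O(\delta^2t_k)$ shared points. In total there are $O(b)$ shared points.

Call $K\subset P$ \emph{cheap} if $|P\setminus K|=O(t_m)$ and $P\setminus K$ has at least $r^{|P\setminus K|}e^{-O(G)}$ orders that are removable from $P$. As $\epsilon t_m\le G$, assumption \eqref{nogain} implies:
\begin{equation}\label{cheap}
\text{if $K$ is cheap, any $J\subset K$ of size $O(b)$ has at most $r^{|J|}e^{O(G)}$ orders removable from $K$.}
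\end{equation}

\begin{lemma}\label{steer}
Let $m-49\le k_1,\dots,k_r\le m-1$. One can obtain a cheap set by deleting from $P$ an initial part of each $\sigma_i$ that ends in $A_{i,k_i}$.
\end{lemma}

\begin{proof}
Choose positions $y_i$ in the pieces $A_{i,k_i}$ independently and uniformly. Give the $u$-th entry of $\sigma_i$ the \emph{time} $u/y_i$. Let $\Lambda$ be a large constant. Call a shared point \emph{critical} if two of its times are within a factor $1+\Lambda\delta^2$ of each other. This has probability $O(\Lambda\delta)$, so we can fix the $y_i$ so that there are $O(\Lambda G)$ critical points.

We delete the entries of time at most $1$ in stages, taken in increasing order of time. For $\lambda=(1+\delta)^{-s}$ with $s\ge1$, one stage handles the sublists $L_i\subset\sigma_i$ with times in $(\lambda,(1+\delta)\lambda]$. We have $L_i\subset A_{i,\le m-s}$, and $F_{m-s-50}$ is gone when the stage starts. So every $L_i$ is removable at that moment, by (A1) and (R1). The stages with $\lambda<\delta^2$ involve $O(G)$ points in all, and we perform them in any one way.

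Let $\lambda\ge\delta^2$, so that $\lambda b\ge\delta^{-7}$. From each $L_i$, discard the critical points and every entry that is not the earliest entry of its point. All discarded entries are shared, so there are $O(\delta\lambda b)$ of them, with a constant independent of $\Lambda$. The retained lists are disjoint and have lengths $(1+O(\delta))\lambda b$.

Define the \emph{height} of an entry of time $\tau$ as $(\tau-\lambda)/(\delta\lambda)\in(0,1]$. Take a uniformly random interleaving of the retained lists. By Hoeffding's inequality for sampling without replacement, with probability at least $1/2$ the relative position of every entry is within $O(\delta)$ of its height. In such an interleaving, if $\Lambda$ is large enough, each entry precedes all entries whose height is larger by $\Lambda\delta$ or more.

A discarded entry that is not critical either was deleted before the stage, or has a retained copy whose height is smaller by at least $\Lambda\delta$. In both cases its point is gone before the next retained entry of its list comes up. Insert each critical point, if it is still present, just before the next retained entry of its list (or at the end), respecting the order of the list. Now every point is deleted after all its predecessors in one of the $L_i$, so the order is removable.

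By \eqref{multi}, a stage with $N$ retained entries can therefore be performed in at least $r^Ne^{-O(\delta^2\lambda b)}$ ways. The sum of $\delta^2\lambda b$ over all stages is $O(G)$, and only $O(G)$ deleted points are never retained.
\end{proof}

\subsection{Fans}

We now extract geometric information from \eqref{cheap}. It will be applied to several systems of lists, so we make a general definition.

\begin{definition*}[Fan]
A \emph{fan} consists of a set $K\subset P$ and $r$ lists removable from $K$, each cut into a bounded number of consecutively indexed pieces $A_{i,k}$ of size $b+O(G)$. A point of a list is \emph{private} if it lies in $K$ and in no other list. We require the number $q$ of non-private points in the lists to be $O(G)$.
\end{definition*}

An index vector $\kk=(k_1,\dots,k_r)$ is \emph{reachable} if the pieces $A_{i,k_i}$ exist, and deleting from $K$ suitable initial parts of the lists, ending in these pieces, leaves a cheap set. We write $F(\kk)$ for the union of the pieces $A_{i,k}$ with $k\le k_i$. The other pieces are \emph{beyond} $\kk$. Let $\ee_i$ be the unit vectors and $\one$ their sum.

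Deleting $b+O(G)$ further entries from each list, and applying (R2) and \eqref{multi}, shows:
\begin{equation}\label{diagonal}
\text{if $\kk$ is reachable and the pieces $A_{i,k_i+1}$ exist, then $\kk+\one$ is reachable.}
\end{equation}

The next lemma turns an error $O(G)$ into an error $o(G)$. This is what keeps errors from accumulating as the arms grow.

\begin{lemma}\label{log}
Let $K'$ be cheap, and let $I_1,\dots,I_r,S\subset K'$ be removable from $K'$. Suppose that the $I_l$ have equal size $O(b)$ and pairwise intersections of size $O(G)$. If $|I_i\setminus S|=\Omega(b)$ and $|S\setminus I_i|=O(G)$ for some $i$, then $|S\setminus\bigcup_lI_l|=o(G)$.
\end{lemma}

\begin{proof}
Put $Z=S\setminus\bigcup_lI_l$ and $V=I_i\setminus(S\cup\bigcup_{l\ne i}I_l)$, so $|V|=\Omega(b)$ and $|Z|=O(G)$. We may assume $Z\ne\emptyset$. By (R2), the set $I_i\cup S$ has $\binom{|V|+|Z|}{|Z|}$ removable orders that differ on $V\cup Z$. Interleave each of them with fixed removable orders of the other $I_l$. By (R2) and \eqref{multi}, each gives at least $r^{|J|}e^{-O(G)}$ removable orders of $J=S\cup\bigcup_lI_l$, without changing the order on $V\cup Z$. Now \eqref{cheap} yields
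$$(|V|/|Z|)^{|Z|}\le\binom{|V|+|Z|}{|Z|}\le e^{O(G)}.$$
Since $|V|/|Z|\to\infty$, we get $|Z|=o(G)$.
\end{proof}

The next three lemmas hold in any fan.

\begin{lemma}\label{trap}
Suppose that all integer vectors in $\kk+[-1,4]^r$ are reachable. If $S\subset K$ is removable from $K$ and misses $\Omega(b)$ points of every $A_{i,k_i}$, then $|S\setminus F(\kk)|=O(G)$.
\end{lemma}

\begin{proof}
Otherwise, replace $S$ by an initial part of its removable order with $|S\setminus F(\kk)|=q+\lceil G\rceil$. At least $G$ of these points lie in at most one list. So for some $i$, at least $G/r$ of them lie in no list other than the $i$-th.

Take a cheap set $K'$ for the vector with coordinates $k_i-1$ and $k_l+1$ $(l\ne i)$. Let $I_i$ consist of the points of list $i$ that remain in $K'$, up to the end of $A_{i,k_i}$. For $l\ne i$, let $I_l$ consist of the first $|I_i|$ remaining points of list $l$. These exist because $|I_i|\le2b+O(G)$. As $F(\kk)\cap K'=I_i$, Lemma~\ref{log} applies to $S\cap K'$. But the $G/r$ points above lie in $K'$ and in no $I_l$, a contradiction.
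\end{proof}

\begin{lemma}\label{rough}
Suppose that all integer vectors in $\kk+[-1,4]^r$ are reachable, and let $B$ be a piece beyond $\kk$. For typical $a_l\in A_{l,k_l}$ $(l\in[r])$ and $z\in B$, we have $z\in\conv\{a_1,\dots,a_r\}$.
\end{lemma}

\begin{proof}
Otherwise, apply Lemma~\ref{sametype} to the private points of these $r+1$ pieces. We get a convex set $W$ that contains $\Omega(b)$ points of each $A_{l,k_l}$ and misses $\Omega(b)$ private points of $B$. By (R3), the set $K\setminus W$ contradicts Lemma~\ref{trap}.
\end{proof}

In any one of the coordinates, the number of exceptions can be reduced from $o(b)$ to $o(G)$.

\begin{lemma}\label{fine}
Suppose that all integer vectors in $\kk+[-1,10]^r$ are reachable. Let $i\in[r]$, and let $B$ be a piece beyond $\kk^*=\kk+2\ee_i$. For typical $a_l\in A_{l,k_l}$ $(l\ne i)$ and $z\in B$, all but $o(G)$ private points $p\in A_{i,k_i}$ satisfy $z\in\conv(\{p\}\cup\{a_l:l\ne i\})$.
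\end{lemma}

\begin{proof}
Apply Lemma~\ref{rough} at $\kk^*$ and at $\kk+\ee_i$. By Markov's inequality, typical $a_l$ and $z$ are private and admit a private $a_i\in A_{i,k_i+2}$ such that $\Delta=\conv\{a_1,\dots,a_r\}$ has these properties:
\begin{itemize}
\item[(i)] $\Delta$ contains $z$ and at least half of every piece $A_{l,k_l^*+1}$, $l\in[r]$;
\item[(ii)] $a_i\in\Delta_i(p)$ for at least half of the points $p\in A_{i,k_i+1}$.
\end{itemize}
Fix $j\ne i$ and let $H=\{p\in K:\beta_j(p)<0\}$. By Observation~\ref{pivot}~a), it suffices to show that $H$ contains all but $o(G)$ private points of $A_{i,k_i}$.

The set $H$ is removable by (R3) and is disjoint from $\Delta$. So (i) and Lemma~\ref{trap} give
\begin{equation}\label{cap}
|H\setminus F(\kk^*+\one)|=O(G).
\end{equation}
Take a cheap set $K'$ for the vector with coordinates $k_i-1$ and $k_l+2$ $(l\ne i)$. Let $I_i=H\cap K'$. By \eqref{cap}, $|I_i|\le5b+O(G)$. For $l\ne i$, let $I_l$ consist of the first $|I_i|$ remaining points of list $l$. The private points of these $I_l$ are outside $F(\kk^*+\one)$, so by \eqref{cap} all pairwise intersections have size $O(G)$.

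Let $S$ consist of the remaining points of list $i$ up to the end of $A_{i,k_i}$. By (ii), $|I_i\setminus S|=\Omega(b)$. A private point of $S\setminus I_i$ lies in no $I_l$. If $S\setminus I_i$ had more than $q+\lceil G\rceil$ points, then an initial part of $S$ with exactly that many points outside $I_i$ would contradict Lemma~\ref{log}. So Lemma~\ref{log} applies to $S$ itself, and only $o(G)$ private points of $S$ lie outside $H$.
\end{proof}

\subsection{Extending the arms}

\begin{proof}[Proof of Lemma~\ref{extend}]
Shift the indices of the pieces, and of the sets $F_k$, so that the last piece has index $50$. The pieces $1,\dots,50$ form a fan $\Sigma$ on $P\setminus F_0$. By Lemma~\ref{steer}, all integer vectors in $[1,49]^r$ are reachable in it.

\emph{The new pieces.} Choose typical $a_l\in A_{l,33}$ for $l\in[r]$, and let $\beta_l$ be the barycentric coordinates of their simplex $\Delta$. For each $j$ and $2\le k\le30$, apply Lemma~\ref{fine} to the piece $A_{j,k}$, with the other indices equal to $33$ and with $z=a_j$. Together with Observation~\ref{pivot}~a), it gives:
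\begin{equation}\label{bottom}
\text{all but $o(G)$ private points of $A_{j,2},\dots,A_{j,30}$ have $\beta_i<0$ for all $i\ne j$.}
\end{equation}
By Lemma~\ref{rough}, $\Delta$ contains all but $o(b)$ points of the pieces with indices $34,\dots,50$. So for each $i$, at least $16b$ points of $P\setminus(F_1\cup\sigma_i)$ have $\beta_i>0$. Append points of $P\setminus(F_1\cup\sigma_i)$ to $\sigma_i$ in decreasing order of $\beta_i$, until the pieces $A_{i,51},\dots,A_{i,61}$ are filled. All appended points have $\beta_i>0$. The extended list is removable from $P\setminus F_1$, because each new point maximizes $\beta_i$ on what is left.

We will keep only the pieces $A_{i,51}$. They satisfy (A1), so it remains to check (A2).

\emph{The new pieces occupy different positions.} Let $\Sigma_i$ consist of the set $P\setminus F_1$, the pieces $2,\dots,61$ of arm $i$, and the pieces $2,\dots,30$ of the other arms. By \eqref{bottom}, $\Sigma_i$ is a fan. By Lemma~\ref{steer} and at most twelve applications of \eqref{diagonal}, a vector is reachable in $\Sigma_i$ whenever $2\le k_i\le61$ and $14\le k_l\le30$ for $l\ne i$.

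Choose typical $a_l'\in A_{l,15}$ and $z_l\in A_{l,16}$ for $l\in[r]$, and let $\Delta'=\conv\{a_1',\dots,a_r'\}$. By Lemma~\ref{rough}, every $z_l$ lies in $\Delta'$. By Lemma~\ref{fine} in the fan $\Sigma_i$, for all $l\ne i$:
\begin{equation}\label{top}
\text{all but $o(G)$ points $p$ of $A_{i,31},\dots,A_{i,51}$ that are private in $\Sigma_i$ have $z_l\in\Delta_i'(p)$.}
\end{equation}

\emph{Counting shared points.} Let $p$ become shared at step $51$. Then $p\in A_{i,51}$ for some $i$, so $p\notin F_1$ and $\beta_i(p)>0$. Also $p\in A_{j,\le51}$ for some $j\ne i$.

If $p$ lies in a piece of index at most $30$, then it is private in $\Sigma$, because it was not shared before. So it is one of the exceptions in \eqref{bottom}.

Otherwise $p$ is private in both $\Sigma_i$ and $\Sigma_j$. Since $r\ge3$, there is an index $l\ne i,j$. By Observation~\ref{pivot}~b), $z_l$ cannot lie in both $\Delta_i'(p)$ and $\Delta_j'(p)$. So $p$ is one of the exceptions in \eqref{top}, for $i$ or for $j$.

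Thus only $o(G)$ points become shared at the new step, while (A2) allows $(1+\delta)G$. For small $\delta$ we have arms of order $m+1$, contrary to the choice of the counterexamples.
\end{proof}

This completes the proof of Proposition~\ref{gain}, and of Theorem~\ref{lower}.

\section{Concluding Remarks}

We have not optimized the constant in Theorem~\ref{upper}, so it improves on \cite{Sim} only for large $d$. The factor $e^{O((\ln\ln d)^2)}$ comes from the number of containers in Lemma~\ref{containers}. All other losses are polylogarithmic in $d$. We could neither remove this factor nor show that some unbounded factor is needed.

\begin{problem}
Is there an absolute constant $C$ such that $g_d(n)\le(Cd)^n$ for all $d$ and $n$?
\end{problem}

Our proof of Theorem~\ref{lower} gives no useful numerical value of $\epsilon_d$. In the plane, the base is now known to be strictly larger than $3$ and, by \cite{Sim3}, smaller than $6.57$.

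\begin{problem}
Find a reasonable explicit value of $\epsilon_2$. Can $\epsilon_d$ be taken to grow linearly in $d$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BV} I. B\'ar\'any and P. Valtr, A positive fraction Erd\H{o}s--Szekeres theorem, \emph{Discrete Comput. Geom.} 19 (1998), 335--342.

\bibitem{BMN} B. Bukh, J. Matou\v{s}ek and G. Nivasch, Lower bounds for weak epsilon-nets and stair-convexity, \emph{Israel J. Math.} 182 (2011), 199--228.

\bibitem{Dum} A. Dumitrescu, Peeling sequences, \emph{Mathematics} 10 (2022), 4287.

\bibitem{DT} A. Dumitrescu and G. T\'oth, Peeling sequences, \emph{Discrete Comput. Geom.} (2025); arXiv:2211.05968.

\bibitem{FGLNP} J. Fox, M. Gromov, V. Lafforgue, A. Naor and J. Pach, Overlap properties of geometric expanders, \emph{J. Reine Angew. Math.} 671 (2012), 49--83.

\bibitem{Gale} D. Gale, Neighboring vertices on a convex polyhedron, in: \emph{Linear Inequalities and Related Systems}, Ann. of Math. Stud. 38, Princeton, 1956, 255--263.

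\bibitem{HJM} A. Hisatsuga, G. Johnston and R. Miyazaki, A base-$8$ upper bound for planar peeling sequences, arXiv:2609.13122.

\bibitem{KS} J. Kyn\v{c}l and J. Soukup, Sweeping and shelling sequences of point sets, arXiv:2612.07909.

\bibitem{LW} J. Lawrence and L. Weinberg, Unions of oriented matroids, \emph{Linear Algebra Appl.} 41 (1981), 183--200.

\bibitem{Sim} D. G. Simon, The minimum number of peeling sequences of a point set, arXiv:2312.00244.

\bibitem{Sim2} D. G. Simon, Further analysis of peeling sequences, arXiv:2510.03832.

\bibitem{Sim3} D. G. Simon, Peeling sequences: a directional method for the three-block construction, arXiv:2609.19540.

\end{thebibliography}

\end{document}
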